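# Dispersive Lax Pairs for Polytropic Gas Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the exponents $\gamma$ for which the polytropic gas equations are the dispersionless limit of a system with a matrix Lax pair. Within a polynomial class, with no bound on the size of the matrices or the order of the dispersion, a nontrivial pair exists if and only if $2\cos\frac{2\pi}{\gamma-1}$ is an integer. For each such exponent we construct a pair, a commuting hierarchy, and dispersive extensions of both series of conserved charges. This covers all the ideal gas values $\gamma=1+2/f$, including $5/3$ and $7/5$. Among the integers $\gamma\ge2$, only $2,3,4,5,7$ occur.

&nbsp;

Many first order quasilinear systems arise as long wave limits of soliton equations [1,2]. In this limit the Lax operator becomes a function on phase space, and the commutator becomes a Poisson bracket. The passage back, from a Lax function to a linear spectral problem, is much less well understood. A basic test case is the polytropic gas,

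$$u_t+uu_x+v^{\gamma-2}v_x=0,\qquad v_t+(uv)_x=0,\tag{1}$$

with real $\gamma\ne0,1$. We use the notation

$$s=\frac1{\gamma-1},\qquad w=s^2v^{\gamma-1},\qquad \rho=2\sqrt w,\qquad r_\pm=u\pm\rho,$$

in which (1) becomes

$$\partial_tr_\pm=c_\pm\,\partial_xr_\pm,\qquad c_\pm=-u\mp\frac{\rho}{2s}.\tag{2}$$

Olver and Nutku [3] found two infinite series of conserved charges for (1). For integer $\gamma$, Brunelli and Das [4] derived the equations and both series from the Lax function

$$L=p^{\gamma-1}+u+w\,p^{-(\gamma-1)}.\tag{3}$$

Up to normalization and the sign of $\lambda$, their two generating functions are $z^s$ and $\tilde z^s$, where $z\sim\lambda$ and $\tilde z=w/z$ are the roots of

$$z+u+\frac wz=\lambda.\tag{4}$$

These make sense for every real $\gamma$.

Lax operators, however, have been found only in isolated cases. Constandache, Das and Toppan [5] obtained a second Lax function and gave operators for $\gamma=2,3,4,5$. They checked that the standard scalar ansatz fails for $\gamma=6,7$, and left higher $\gamma$ as an open question. The case $\gamma=7$ is implicit in the $G_2$ Drinfeld–Sokolov hierarchy [6], whose dispersionless limit was identified in [7]. The Chaplygin gas, $\gamma=-1$, was treated in [8]. General theory provides formal bi-Hamiltonian deformations for every $\gamma$ [9], but no linear problem. To our knowledge, no dispersive Lax pair has been given for $\gamma=5/3$ or $7/5$, and no exponent has been excluded beyond a fixed ansatz.

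Let us state the question precisely. Let $\mathcal R$ be the ring of finite complex combinations of monomials $u^nw^a$, with $n=0,1,2,\dots$ and $a$ real. Let $\mathcal A$ consist of the formal series $\sum_{l\ge0}\epsilon^lf_l$, where $f_l$ is a differential polynomial over $\mathcal R$ with $l$ derivatives in each term. A *dispersive extension* of (1) is an evolution system with $\epsilon u_t,\epsilon v_t\in\mathcal A$ which reduces to (1) as $\epsilon\to0$. A *Lax pair* for it is a linear system

$$\epsilon\Psi_x=U\Psi,\qquad\epsilon\Psi_t=V\Psi,\tag{5}$$

where $U,V$ are square matrices over $\mathcal A$, rational in $\lambda$, such that the extension implies

$$\epsilon U_t-\epsilon V_x+[U,V]=0.\tag{6}$$

Monic scalar problems of any order are included through their companion matrices. We write $U_0,V_0$ for the values at $\epsilon=0$.

Any conservation law can be disguised as a Lax pair [10], so a further condition is needed. We call the pair *nontrivial* if, for some $\lambda$, the matrix $U_0$ is diagonalizable at generic $(u,v)$ and has an eigenvalue which is not a polynomial in $u$. We will see that the last requirement is necessary for the eigenvalues to generate infinitely many charges. Our result is the following.

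*The gas (1) has a dispersive extension with a nontrivial Lax pair if and only if*

$$2\cos\frac{2\pi}{\gamma-1}\in\mathbb Z,\tag{7}$$

*that is, if and only if $s$ is rational with denominator $h=1,2,3,4$ or $6$. In these cases $U$ and $V$ can be taken polynomial in $\lambda$, of size $2,4,3,4,7$ respectively. The extension can be chosen to lie in an infinite commuting hierarchy and to have local conserved densities $z^s+O(\epsilon)$ and $\tilde z^s+O(\epsilon)$.*

We begin with the construction. For each $h$ we start from a known hierarchy, belonging to the exponent $s=1/h$, and use the potentials of its conservation laws as new independent variables. Such reciprocal transformations are known to realize the inversion and Legendre symmetries of Frobenius manifolds [11,12], and we borrow the idea from there.

Put $\eta=1/h$ and call the auxiliary space variable $y$. The starting hierarchy consists of commuting flows $D_n$, $n\in\mathbb Z$, with $D_0=\partial_y$, and matrices $B_n$ polynomial in $\lambda$. It also comes with two families of series $\theta_n,\tilde\theta_n$ in descending powers of $\lambda$, with exponents in $\eta+\mathbb Z$ and $-\eta+\mathbb Z$ respectively. All coefficients are differential polynomials in $u$ and $w^\eta$, and

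$$[\epsilon D_l-B_l,\epsilon D_n-B_n]=0,\qquad D_l\theta_n=D_n\theta_l,\qquad D_l\tilde\theta_n=D_n\tilde\theta_l.\tag{8}$$

The series are normalized by

$$\begin{aligned}\theta_n&=\lambda^{\eta+n}+O(\lambda^{\eta-1}),&\tilde\theta_n&=O(\lambda^{-\eta}),&&n\ge0,\\ \theta_n&=O(\lambda^{\eta-1}),&\tilde\theta_n&=\lambda^{-\eta-n}+O(\lambda^{-\eta}),&&n<0.\end{aligned}\tag{9}$$

At $\epsilon=0$ there are Laurent polynomials $F_n$, with coefficients depending on the fields, such that

$$\theta_n=z^\eta F_n(z),\qquad\tilde\theta_n=\tilde z^\eta F_n(\tilde z),\qquad F_0=1.\tag{10}$$

Moreover, at $\epsilon=0$ the $B_n$ are generically diagonalizable in a common basis. Their eigenvalues are fixed linear forms in $(\theta_n,\tilde\theta_n)$, and two of these forms are independent. We now obtain these properties from standard results.

For $h=1$ we take the two boson hierarchy [13], with $\mathcal L=\epsilon\partial_y+u+(\epsilon\partial_y)^{-1}w$. Its spectral problem is

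$$\epsilon^2\psi_{yy}+\epsilon(u\psi)_y+w\psi=\lambda\epsilon\psi_y.$$

We let $\epsilon D_n$ act on $\psi$ as $(\mathcal L^{n+1})_{\ge1}$ for $n\ge0$, and as $\lambda^{-n-1}-(\mathcal L^{-n-1})_{\ge1}$ for $n<0$. (The flows are not required to be independent.) The action on $(\psi,\epsilon\psi_y)$ defines $B_n$. The two formal solutions, with $\epsilon\psi_y/\psi=\lambda+O(1)$ and $O(\lambda^{-1})$, define $\theta_n$ and $\tilde\theta_n$ as $\epsilon D_n\log\psi$. Equations (8) and (9) follow. At $\epsilon=0$ the operator $\epsilon\partial_y$ acts on the two solutions as $z$ and $\tilde z$, which gives (10).

For $h=2,3,4,6$ we take $\mathfrak g=sl_2\oplus sl_2,\ sl_3,\ sp_4,\ G_2$ in the representations of dimension $4,3,4,7$. The Weyl group is dihedral of order $2h$. We can therefore choose coordinates $(\theta,\tilde\theta)$ on the Cartan subalgebra in which the basic invariants are

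$$I_1=\theta\tilde\theta,\qquad I_2=\theta^h+\tilde\theta^h.$$

Let $X^\#$ be the gradient of $I_2$ at $X\in\mathfrak g$ with respect to the quadratic form $I_1$, scaled so that $(\theta,\tilde\theta)^\#=(\tilde\theta^{h-1},\theta^{h-1})$. By Kostant's theorems [14], $I_1,I_2$ are coordinates on the transversal slice through a principal nilpotent element. At every point $X$ of this slice, $X$ and $X^\#$ form a basis of the centralizer of $X$.

Let $B_0$ be the point of the slice with

$$I_1=w^\eta,\qquad I_2=\lambda-u,$$

and let $\Lambda$ be its value at $u=w=0$. Then $\epsilon\partial_y-B_0$ is the Drinfeld–Sokolov operator in canonical form, with cyclic element $\Lambda$. (For $h=2$ it is a pair of KdV operators.) The centralizer of $\Lambda$ in the loop algebra is abelian. It is spanned by $\lambda^l\Lambda$ and $\lambda^l\Lambda^\#$, whose Cartan coordinates are $(\lambda^{l+\eta},0)$ and $(0,\lambda^{l+1-\eta})$.

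Put $\Lambda_n=\lambda^n\Lambda$ for $n\ge0$ and $\Lambda_n=\lambda^{-n-1}\Lambda^\#$ for $n<0$. The construction of [6] gives commuting operators $\epsilon D_n-B_n$, polynomial in $\lambda$. It also gives a formal gauge transformation, with differential polynomial coefficients, which brings them all to the form $\epsilon D_n-\Lambda_n-H_n$. Here $H_n$ involves only $\lambda^l\Lambda$ and $\lambda^l\Lambda^\#$ with $l<0$. Taking $(\theta_n,\tilde\theta_n)$ to be the Cartan coordinates of $\Lambda_n+H_n$, we obtain (8) and (9).

At $\epsilon=0$ the gauge transformation is a conjugation. It preserves $I_1$ and $I_2$, so $(\theta_0,\tilde\theta_0)=(z^\eta,\tilde z^\eta)$. Also, $[B_n,B_0]$ is then tangent both to the slice and to the orbit of $B_0$, so it vanishes. Thus $B_n=aB_0+bB_0^\#$ with $a,b$ polynomial in $\lambda$. This gives (10) with $F_n=a+bw^{1-\eta}/z$, where $\lambda$ is eliminated by (4). The eigenvalues of $B_n$ are given by the weights of the representation.

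We can now change the exponent. Fix an integer $m$ and define

$$\omega^j_n=\begin{cases}\text{the coefficient of }\lambda^{\eta+j}\text{ in }\theta_n,&j\ge m,\\ \text{the coefficient of }\lambda^{-\eta-j}\text{ in }\tilde\theta_n,&j<m.\end{cases}\tag{11}$$

By (9), $\omega^j_n=\delta^j_n$ except in the $|m|$ rows with $\min(m,0)\le j<\max(m,0)$. To invert $\omega$, it is therefore enough to invert the corresponding $|m|\times|m|$ diagonal block.

For any Laurent polynomial $F$, define $\omega^j(F)$ by applying (11) to $z^\eta F(z)$ and $\tilde z^\eta F(\tilde z)$. Recall that $z\sim\lambda$ and $\tilde z\sim w/\lambda$. If all $\omega^j(F)$ vanish and $w\ne0$, then $F$ has no power $z^j$ with $j\ge m$ and none with $j<m$. Hence $F$ is determined by the $\omega^j(F)$.

The $F_n$ are linearly independent by (9), so the block is nonsingular at $\epsilon=0$ for all complex $u$ and $w\ne0$. Its determinant there is a polynomial in $u$ and $w^\eta$, and must be a nonzero multiple of a power of $w$. Thus $\omega$ has an inverse $C$ over $\mathcal A$, with finitely many nonzero entries in each column. Set

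$$\hat D_j=\sum_nC^n_jD_n,\qquad\hat B_j=\sum_nC_j^nB_n,\qquad\Theta_j=\sum_nC^n_j\theta_n,\qquad\tilde\Theta_j=\sum_nC^n_j\tilde\theta_n.\tag{12}$$

By (8) we have $D_a\omega^l_b=D_b\omega^l_a$. Consequently

$$\hat D_iC^n_j=-\sum_{l,a,b}C^n_l\,C^a_i\,C^b_j\,D_a\omega^l_b$$

is symmetric in $i$ and $j$. It follows that the $\hat D_j$ commute and that the quantities (12) again satisfy (8).

Every integer prime to $h$ is congruent to $\pm1$ modulo $h$. We can therefore choose $m$ so that $s=\eta+m$ or $s=1-\eta-m$. In the first case, since $z=\lambda-u+O(\lambda^{-1})$, the Laurent polynomials $z^m$ and $z^{m+1}+(s+1)uz^m$ have $\omega^j=\delta^j_m$ and $\omega^j=\delta^j_{m+1}$ respectively. By the uniqueness just proved, at $\epsilon=0$

$$\Theta_m=z^s,\qquad\Theta_{m+1}=z^{s+1}+(s+1)uz^s,\tag{13}$$

and the same holds for $\tilde\Theta$ with $\tilde z$. Since $s\neq-1$, we may define

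$$\partial_x=\hat D_m,\qquad\partial_t=-\frac{\hat D_{m+1}}{s+1},\qquad U=\hat B_m,\qquad V=-\frac{\hat B_{m+1}}{s+1}.\tag{14}$$

In the second case we use the indices $m-1,m-2$ in place of $m,m+1$. The Laurent polynomials are then $w^sz^{m-1}$ and $w^{s+1}z^{m-2}+(s+1)uw^sz^{m-1}$, which give (13) with $z$ and $\tilde z$ exchanged.

It remains to identify the equations of motion. At fixed $\lambda$, (4) gives $dz=-(z\,du+dw)/(z-\tilde z)$. At $z=\pm\sqrt w$ we have $z\,du+dw=\pm\sqrt w\,dr_\pm$. The poles at these points in the leading order of $D_n\theta_0=\partial_y\theta_n$ therefore yield

$$D_nr_\pm=\left.\frac{\partial_z(z^\eta F_n)}{\eta z^{\eta-1}}\right|_{z=\pm\sqrt w}\partial_yr_\pm+O(\epsilon).\tag{15}$$

This is linear in $F_n$, so it applies to the $\hat D_j$ as well.

By (13) and (15), $\partial_xr_\pm$ is at leading order $\partial_yr_\pm$ times a nonzero multiple of a power of $w$. We can thus express all $y$ derivatives through $x$ derivatives, order by order in $\epsilon$, without leaving $\mathcal A$. The same formulas give

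$$\partial_tr_\pm=-\Big(u\pm\frac{\sqrt w}{s}\Big)\partial_xr_\pm+O(\epsilon),$$

which is (2). So (14) is a Lax pair for a dispersive extension of (1). It is nontrivial, because $U_0$ is generically diagonalizable and its eigenvalues span $z^s$ and $\tilde z^s$. The $\hat D_j$ form the commuting hierarchy. The last two equations of (8), applied to (12), are the conservation laws extending $z^s$ and $\tilde z^s$. This proves that (7) is sufficient.

As an example, take the monatomic gas, $\gamma=5/3$, for which $h=2$, $m=1$ and $r_\pm=u\pm3v^{1/3}$. Let $R_n^\pm$ be the KdV densities

$$R_1=\frac r2,\qquad R_2=\frac{3r^2+\epsilon^2r_{yy}}8,\qquad R_3=\frac{10r^3+\epsilon^2(10rr_{yy}+5r_y^2)+\epsilon^4r_{yyyy}}{32}$$

evaluated on $r_\pm$, and put $\mu_n=(R^+_{n+1}-R^-_{n+1})/(R_1^+-R_1^-)$. The extension is

$$\partial_xr_\pm=2\partial_yR_2^\pm-\mu_1\partial_yr_\pm,\qquad\partial_tr_\pm=-\tfrac25\big(2\partial_yR_3^\pm-\mu_2\partial_yr_\pm\big),\tag{16}$$

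where the first equation serves to eliminate the $y$ derivatives. With $A_1=\lambda+R_1$ and $A_2=\lambda^2+\lambda R_1+R_2$, the linear problem is, for each sign,

$$\begin{aligned}\epsilon^2\psi_{yy}&=(\lambda-r)\psi,\\ \psi_x&=(A_1-\mu_1)\psi_y-\tfrac12A_{1,y}\psi,\\ \psi_t&=-\tfrac25\big[(A_2-\mu_2)\psi_y-\tfrac12A_{2,y}\psi\big].\end{aligned}\tag{17}$$

At $\epsilon=0$ the right hand sides of (16) are $\frac34(r_\pm-r_\mp)\partial_yr_\pm$ and $-\frac14(r_\pm-r_\mp)(2r_\pm+r_\mp)\partial_yr_\pm$. Their ratio is $-(u\pm v^{1/3})$, as required.

We now turn to the necessity of (7). The plan is to show that the monodromy of the eigenvalues of $U_0$ acts on a lattice by reflections, and then to compute the angle between two such reflections. Since $\gamma=-1$ satisfies (7), we assume $\gamma\ne-1$. Take any nontrivial pair, and fix a value of $\lambda$ as in the definition.

By (6), $U_0$ and $V_0$ commute. Let $(p_j,q_j)$ be their distinct joint eigenvalues, and let $P_j$ be the projectors on the joint generalized eigenspaces.

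We linearize the extension about a constant state, with perturbations proportional to $e^{(kx+\Omega t)/\epsilon}$. Since $c_+\ne c_-$, there is a mode, given by formal power series in $k$, with

$$(\delta r_+,\delta r_-)=(1,0)+O(k),\qquad\Omega(k)=c_+k+O(k^2).$$

Write $\mathcal U=\mathrm{ad}\,U_0$, $\mathcal V=\mathrm{ad}\,V_0$ and $\partial_\pm=\partial/\partial r_\pm$. On this mode (6) becomes

$$(\Omega(k)-\mathcal V)\,\delta U=(k-\mathcal U)\,\delta V,\tag{18}$$

where $\delta U=\partial_+U_0+O(k)$ and $\delta V=\partial_+V_0+O(k)$. Multiply by $P_j$, take the trace, and keep the lowest order in $k$. Doing the same for the other mode, we find

$$\partial_\pm q_j=c_\pm\,\partial_\pm p_j.\tag{19}$$

Thus the $p_j$ are conserved densities of (1). Eliminating $q_j$ shows that they satisfy

$$p_{\rho\rho}+\frac{1-2s}{\rho}\,p_\rho=p_{uu}.\tag{20}$$

If all the eigenvalues were polynomials in $u$ for every $\lambda$, their degrees would be bounded by that of $U_0$. Equation (20) has only a finite dimensional space of such solutions. This is the reason for our definition of a nontrivial pair.

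Next we locate the branch points. A nonzero finite sum of real powers of $\rho$ has no zeros in a sufficiently small sector $0<|\rho|<\rho_0$, $|\arg\rho|<1$. Hence, for $\rho$ in such a sector, the values of $u$ at which distinct eigenvalues of $U_0$ collide form finitely many disjoint analytic curves $u=b(\rho)$. Some eigenvalue branches on one of them, since otherwise all would be entire in $u$ with polynomial growth.

Insert the Puiseux expansion of this eigenvalue in $u-b(\rho)$ into (20). The lowest noninteger exponent $e$ gives $e(e-1)(b'^2-1)=0$. Branching therefore occurs only on finitely many lines $r_\pm=\text{const}$. By a Galilean boost and, if necessary, the reflection $(x,u)\to(-x,-u)$, we may assume that it does occur on $r_+=0$.

Let $\sigma$ be the monodromy around this line, and let $\Gamma$ be the group of integer combinations of the $p_j$. The central step is to prove that

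$$(1-\sigma)\Gamma=\mathbb Z\beta\quad\text{for some }\beta\ne0\text{ with }\sigma\beta=-\beta.\tag{21}$$

To this end, fix a generic $r_-$, write $r=r_+$, and denote $\partial_+$ by a prime. The $p_j,q_j,P_j$ are Puiseux series in $r$. Let $M$ be the module of matrices over $\mathbb C[[r]]$. By Hensel's lemma $M=M_0\oplus M_1$, where $\mathcal U$ is nilpotent modulo $r$ on $M_0$ and invertible on $M_1$. Both summands are invariant under $\mathcal V$.

Project (18) on $M_0$ and substitute $k=\mathcal U$, that is, replace each series $\sum k^lX_l$ by $\sum\mathcal U^lX_l$. This converges as a formal series in $r$, and it annihilates the right hand side. Let $W\in M_0$ be the image of $\delta U$. It differs from $U_0'$ by an element of $\mathcal UM$, so

$$U_0'=W+[U_0,Z],\qquad(\Omega(\mathcal U)-\mathcal V)W=0,\qquad Z\in M.\tag{22}$$

Call a nonzero difference $\kappa=p_i-p_j$ *resonant* if

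$$\kappa|_{r=0}=0,\qquad\Omega(\kappa)=q_i-q_j.\tag{23}$$

This is a local form of the familiar relation between a Lax pair and the linear dispersion law [15]. By (22), $P_iWP_j=0$ unless $p_i-p_j$ is zero or resonant.

The resonant differences are strongly constrained. Write $\Omega=c_+k+kE(k,r)$, so that $E(0,r)=0$. Equations (19) and (23) give

$$\big(\kappa E(\kappa,r)\big)'=\nu\kappa,\qquad\nu=-c_+'=\frac{\gamma+1}4\ne0.\tag{24}$$

If $\kappa=ar^e+\cdots$ with $e>0$, integration gives $E(\kappa,r)=\nu r/(e+1)+\cdots$. On the other hand, $E(\kappa,r)=E(\kappa,0)+O(r^{1+e})$. Hence $E(k,0)=E_Nk^N+\cdots$ for some finite $N\geq1$, and

$$e=\frac1N,\qquad(N+1)E_Na^N=N\nu.\tag{25}$$

Suppose two solutions of (24) with the same $a$ first differ by $br^{e'}$. By (25), their values of $\kappa E$ first differ by $N\nu br^{e'+1}$. Then (24) requires $N(e'+1)=1$, which is impossible. So there are at most $N$ solutions.

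Since $\sigma$ preserves resonance and multiplies $a$ by $e^{2\pi i/N}$, the resonant differences, if there are any, are exactly

$$\alpha,\ \sigma\alpha,\ \dots,\ \sigma^{N-1}\alpha,\qquad\text{with}\quad\alpha=ar^{1/N}+\cdots,\quad\sigma^N\alpha=\alpha.\tag{26}$$

We will use the following criterion. *Let $P$ be a spectral projector of $U_0$. Suppose that*

$$U_0'=W_0+[U_0,Y/r],\qquad[P,W_0]=0,\tag{27}$$

*where $Y\in M$ and $Y(0)$ is nilpotent. Then $\sigma P=P$.*

Indeed, differentiating $[P,U_0]=0$ shows that $P'-[P,Y/r]$ commutes with $U_0$, and hence with $P$. It is also off-diagonal with respect to $P$, so it vanishes. If $Qr^e$ were the lowest term of $P$ with a noninteger exponent, then $rP'=[P,Y]$ would give $eQ=[Q,Y(0)]$. This is impossible, because $\mathrm{ad}\,Y(0)$ is nilpotent.

If there were no resonances, the criterion would apply to every spectral projector with $W_0=W$ and $Y=rZ$. No eigenvalue would then branch. So resonances exist.

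We show next that $N\le2$. Consider

$$\Pi(k)=\prod_{l=0}^{N-1}(k-\sigma^l\alpha)=k\,\Pi_1(k)+\Pi_0.$$

Its coefficients lie in $\mathbb C[[r]]$. Moreover $\Pi_1=k^{N-1}$ at $r=0$, and $\Pi_0$ has a simple zero there. Since $U_0$ is diagonalizable over the Puiseux series, (26) gives $\mathcal U\,\Pi(\mathcal U)W=0$. Therefore (27) holds for every spectral projector, with

$$W_0=\frac{\Pi(\mathcal U)W}{\Pi_0},\qquad Y=rZ-\frac r{\Pi_0}\,\Pi_1(\mathcal U)W.$$

At $r=0$ we have $\mathcal U^{N+1}W=0$, and $Y$ is a multiple of $\mathcal U^{N-1}W$. On its generalized kernel, $\mathcal U(0)$ acts as $\mathrm{ad}\,J$, where $J$ is the nilpotent part of $U_0(0)$. If $N\ge3$, it follows that

$$Y(0)\in\mathrm{im}\,(\mathrm{ad}\,J)^2\cap\ker\,(\mathrm{ad}\,J)^2.$$

For $J=0$ this means $Y(0)=0$. Otherwise, take $J$ as the raising element of an $sl_2$ triple. In each irreducible $sl_2$ module the above intersection contains only strictly positive weights, so $Y(0)$ is nilpotent. The criterion would again exclude all branching. Hence $N\le2$, and $\sigma^2\alpha=\alpha$.

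Now fix $j$, and let $P$ project on all the eigenvalues of $U_0$ in the coset $p_j+\mathbb Z\alpha+\mathbb Z\sigma\alpha$. By (26), $P$ commutes with $W$. The criterion, with $Y=rZ$, gives $\sigma P=P$. Thus

$$\beta_j=(1-\sigma)p_j\in\mathbb Z\alpha+\mathbb Z\sigma\alpha,$$

and in particular $\sigma^2\beta_j=\beta_j$.

Choose $K\geq1$ with $\sigma^{2K}p_j=p_j$. Then $0=\sum_{l=0}^{2K-1}\sigma^l\beta_j=K(\beta_j+\sigma\beta_j)$. It follows that $\sigma\beta_j=-\beta_j$ and

$$2\beta_j=(1-\sigma)\beta_j\in\mathbb Z(\alpha-\sigma\alpha).$$

The $\beta_j$ therefore generate a cyclic group, which is nonzero because branching occurs. This proves (21).

To extract (7), we follow the eigenvalues to the vacuum, $\rho\to0$. Put $\xi=u/\rho$. For bounded $\xi$ and small $\rho$, the only possible branch lines are $r_+=0$ and $r_-=0$, that is, $\xi=-1$ and $\xi=1$. Let $\sigma_+=\sigma$ and $\sigma_-$ be the monodromies along simple loops around these points, whose product encircles both. They permute the $p_j$ and so preserve $\Gamma$. Since $\beta\in\Gamma$, (21) gives

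$$\sigma_+\beta=-\beta,\qquad(1-\sigma_+)(1-\sigma_-)\beta=n\beta,\qquad n\in\mathbb Z.\tag{28}$$

The function $\beta$ is a nonzero root of a monic polynomial over $\mathcal R$. Replace $(u,\rho)$ by $(\tau u,\tau\rho)$ and let $\tau\to0^+$. Each coefficient of the polynomial is asymptotic to a power of $\tau$ times a homogeneous element of $\mathcal R$. The Newton polygon then gives a real $d$ such that

$$\tau^{-d}\beta(\tau u,\tau\rho)\longrightarrow\rho^d\phi(\xi)\ne0,$$

the limit being a root of the corresponding edge polynomial. The convergence is locally uniform away from finitely many values of $\xi$, at which a leading coefficient vanishes or distinct roots of an edge polynomial meet. It persists, with the same $d$, along any path avoiding these values.

We choose the loops to avoid them. Both (20) and (28) then pass to the limit. Thus $\phi$ satisfies (28) and the Gegenbauer equation

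$$(1-\xi^2)\phi_{\xi\xi}+(2d-2s-1)\,\xi\phi_\xi-d(d-2s)\,\phi=0.\tag{29}$$

The exponents of (29) at both $\xi=\pm1$ are $0$ and $d-s+\frac12$. The powers at infinity are $\xi^d$ and $\xi^{d-2s}$. Since $\sigma_+\phi=-\phi$, we must have $d\in s+\mathbb Z$. On the two dimensional solution space, each of $\sigma_\pm$ then has eigenvalues $1$ and $-1$, while their product has eigenvalues $e^{\pm2\pi is}$.

The operator $(1-\sigma_+)(1-\sigma_-)$ maps this space into $\mathbb C\phi$, so its eigenvalue on $\phi$ equals its trace:

$$n=2+2\cos2\pi s.\tag{30}$$

As $n$ is an integer, this is (7), and the proof is complete. In particular, for $\gamma=6$, for every integer $\gamma\ge8$ and for every irrational $\gamma$, there is no nontrivial Lax pair of any size.

The argument also shows that $N=2$, since $N=1$ would make all $\beta_j$ vanish. For $\gamma\ne-1$ the extensions (14) therefore have a nonzero cubic term in their dispersion law. This law is invariant under Miura transformations [16], so no such transformation removes their dispersion.

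The scope of the result should be kept in mind. The systems (14) are given by finite formulas in the variable $y$, as in (16). Once $y$ is eliminated they are in general formal series in $\epsilon$, and we make no claim about convergence. The obstruction does not cover infinite matrices, additional independent fields, nonpolynomial dependence on $u$, or a matrix $U_0$ with Jordan blocks at generic points.

Finally, (21) determines when the Lax function (3) is itself the symbol of a spectral problem of the form (5). For integer $\gamma\geq2$, the roots of $L=\lambda$ are $\zeta z^s$ and $\zeta\tilde z^s$, with $\zeta^{\gamma-1}=1$. If these are the eigenvalues of $U_0$, then at the branch line $r_+=\lambda$ the group $(1-\sigma)\Gamma$ contains every $\zeta(z^s-\tilde z^s)$. It can be cyclic only if every $\zeta$ is rational. This leaves $\gamma=2$ and $\gamma=3$, the two cases in which such operators were given in [5].
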